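\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\G{\mathbb{G}}
\def\M{\mathbb{M}}
\def\A{\mathcal{A}}
\def\AP{\mathcal{A}_P}
\def\AQ{\mathcal{A}_Q}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\bi{\mathbf{i}}
\def\OP{\mathcal{O}_{\mathbb{P}}}

\title{Weak limits of entropy regularized optimal transport:\\ short proofs from two exact identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez-Sanz, Loubes and Niles-Weed found the asymptotic distributions of the empirical Sinkhorn potentials, plans and divergence for compactly supported probabilities in $\R^d$. We give short proofs of all three results. The limit of the potentials, in every $\cC^\alpha$ norm, comes from writing the Schr\"odinger system as an exact quadratic equation. The limit of the plans needs no expansion of the potentials: it follows from the marginal constraints and the Cauchy--Schwarz inequality. The limits of the divergence follow by integrating the potentials along a segment. We use no Donsker class, Fredholm alternative, implicit function theorem or previously known rate. The proofs also give the order of the remainders and allow square-integrable test functions.
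\end{abstract}

\section{Introduction}
Optimal transport compares two probabilities through the cheapest way of coupling them. Its entropic regularization \cite{Cut} is fast to compute and can be estimated at the parametric rate in any dimension. To base tests and confidence intervals on it, one needs the weak limits of its empirical optimizers.

Let $\Omega\subset\R^d$ be compact, $\epsilon>0$ and $c(x,y)=\frac12\|x-y\|^2$. For probabilities $\mu,\nu\in\cP(\Omega)$, the regularized cost is
\begin{equation}\label{primal}
S_\epsilon(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi+\epsilon H(\pi\mid\mu\otimes\nu),
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings and $H$ is the relative entropy. Writing $\mu(f)=\int f\,d\mu$ and $(f\oplus g)(x,y)=f(x)+g(y)$, its dual form is
\begin{equation}\label{dual}
S_\epsilon(\mu,\nu)=\max_{f,g\in\cC(\Omega)}\ \mu(f)+\nu(g)-\epsilon\int e^{(f\oplus g-c)/\epsilon}\,d(\mu\otimes\nu)+\epsilon .
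\end{equation}
There are continuous potentials $(f_{\mu,\nu},g_{\mu,\nu})$, unique up to adding constants $(t,-t)$, for which $\xi_{\mu,\nu}=e^{(f_{\mu,\nu}\oplus g_{\mu,\nu}-c)/\epsilon}$ solves the Schr\"odinger system
\begin{equation}\label{system}
\int\xi_{\mu,\nu}(x,y')\,d\nu(y')=\int\xi_{\mu,\nu}(x',y)\,d\mu(x')=1\qquad\text{for all }x,y\in\Omega .
\end{equation}
They attain \eqref{dual}, and $\pi_{\mu,\nu}=\xi_{\mu,\nu}\,(\mu\otimes\nu)$ is the unique minimizer of \eqref{primal}; see \cite[Theorems 4.2 and 4.7]{Nutz}. By \eqref{system}, $e^{-f_{\mu,\nu}/\epsilon}$ and $e^{-g_{\mu,\nu}/\epsilon}$ are Gaussian convolutions of finite measures, so the potentials extend smoothly to $\R^d$. These are the only facts about optimal transport that we assume.

Let $P_n,Q_m$ be empirical measures of $P,Q\in\cP(\Omega)$. Gonz\'alez-Sanz, Loubes and Niles-Weed \cite{GLN} linearized $(f_{P_n,Q_m},g_{P_n,Q_m})$ in $\cC^\alpha(\Omega)\times\cC^\alpha(\Omega)$. From this they deduced the central limit theorem for $\int\eta\,d\pi_{P_n,Q_m}$ with $\eta$ bounded, conjectured by Harchaoui, Liu and Pal \cite{HLP}, and the weak limits of the Sinkhorn divergence. We prove these results again, starting from two identities.

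Set $\xi=\xi_{P,Q}$ and write $\xi_{\mu,\nu}=\xi\,e^{u\oplus v}$. Take as unknowns the signed measures $\tilde\rho=e^u\mu-P$ and $\tilde\tau=e^v\nu-Q$. The first marginal constraint becomes
\begin{equation}\label{idone}
\mu=\Big(1+\int\xi(\cdot,y)\,d\tilde\tau(y)\Big)(P+\tilde\rho),
\end{equation}
and the second is symmetric. The marginals are thus quadratic polynomials in the unknowns. To linearize, one drops a single product of two small factors. This gives Theorem~\ref{thm:pot}.

For the plans, decompose $\eta=\pi_{P,Q}(\eta)+\varphi\oplus\chi+K/\xi$, where $K$ has mean zero in each variable under $P\otimes Q$. Because $\pi_{\mu,\nu}$ is a coupling,
\begin{equation}\label{idtwo}
\int\eta\,d(\pi_{\mu,\nu}-\pi_{P,Q})=\mu(\varphi)+\nu(\chi)+\int K\,e^{u\oplus v}\,d(\mu\otimes\nu).
\end{equation}
For empirical measures, the first two terms are already the linear statistic we are looking for. The last term is negligible by a bound on the size of $u$ and $v$, with no need for their asymptotic form. This gives Theorem~\ref{thm:plan}.

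\subsection{State of the art}
Finitely supported measures were treated in \cite{BCP,KTM}. The proof in \cite{GLN} is a $Z$-estimation argument. It combines the convergence rates of \cite{BGLN}, Fr\'echet derivatives in H\"older spaces, the Fredholm alternative and the Donsker property of H\"older balls. Independently, \cite{GKRS} proved Hadamard differentiability of the potentials by an implicit function argument and lifted it to H\"older norms. That work differentiates the potentials a second time to treat the divergence. Differentiability methods are developed further in \cite{CCL,LLMST,KL}, and in \cite{AMR}, which obtains limits uniform over classes of test functions. For bounded measurable costs and bounded $\eta$, \cite{GH} derives the limit of the plans without Donsker classes, by linearizing the potentials in empirical $L^2$ norms.

Our contribution is to replace these linearizations by \eqref{idone} and \eqref{idtwo}. Several ingredients are borrowed, and we reprove each in a few lines. Lemma~\ref{lem:rate} is the strong concavity argument of Rigollet and Stromme \cite{RS}. Lemma~\ref{lem:inverse} combines cyclical invariance \cite{BGN} with Doeblin's minorization argument; a spectral gap of this kind appears in \cite{GH}. Rescaled marginals are the classical unknowns of Schr\"odinger's problem \cite{Beu}. The decomposition of $\eta$ is used in \cite{HLP} for a different estimator, and the same projection occurs in estimation with known marginals \cite{BRW}. Lemma~\ref{lem:segment} integrates the gradient formula of \cite{Fey}, and \cite{LLMST} already obtains the Hessian of the divergence from first derivatives of the potentials. Finally, \cite{GLN} mentions Sobolev embeddings as one way to treat the linear term.

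\subsection{Outline of the paper}
Sections~\ref{sec:pot}, \ref{sec:plan} and \ref{sec:div} treat the potentials, the plans and the divergence. Section~\ref{sec:plan} uses the two lemmas of Section~\ref{sec:pot} but not its theorem. Two short proofs are deferred to Appendix~\ref{app}.

\subsection{Notations}
Enlarging $\Omega$ leaves the potentials, plans and costs unchanged and strengthens the $\cC^\alpha$ norms, so we assume that $\Omega$ is a closed ball. We write $\|\cdot\|_\alpha$ for the norm of $\cC^\alpha(\Omega)$ or of $\cC^\alpha(\Omega)^2$, where $\alpha\in\mathbb N$. Constants $C$, including those implicit in $O(\cdot)$, depend only on $\Omega,\epsilon,\alpha,P,Q$. All potentials are normalized by $Q(g_{\mu,\nu})=0$.

Fix an integer $s>d/2$ and let $(\cH,\|\cdot\|_*)$ be the dual of the Sobolev space $H^s(\Omega)$. It is a separable Hilbert space. The continuous embeddings $\cC^s(\Omega)\subset H^s(\Omega)\subset\cC(\Omega)$ give, for finite signed measures $\rho$,
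\begin{equation}\label{sobolev}
|\rho(w)|\le C\|w\|_s\|\rho\|_*\qquad\text{and}\qquad\|\rho\|_*\le C\,|\rho|(\Omega).
\end{equation}
For $\mu,\nu\in\cP(\Omega)$ we put
$$\rho=\mu-P,\qquad\tau=\nu-Q,\qquad\Delta=\Delta(\mu,\nu)=\|\rho\|_*+\|\tau\|_*\le C .$$

The measures $P_n$ and $Q_m$ come from i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$. We set $N=\frac{nm}{n+m}$ and let $n,m\to\infty$ with $\frac m{n+m}\to\lambda\in[0,1]$. Every statement includes the one-sample case, through the convention $m=\infty$, $Q_m=Q$, $N=n$, $\lambda=1$.

By \eqref{sobolev}, $P_n-P$ is an average of bounded, centered, i.i.d.\ vectors of $\cH$. Hence $\E\|P_n-P\|_*^2\le C/n$, and
\begin{equation}\label{moment}
\E\,\Delta(P_n,Q_m)^2\le C/N .
\end{equation}
If the two samples are independent, the central limit theorem for square-integrable i.i.d.\ vectors in a separable Hilbert space \cite[Chapter 10]{LT} gives
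\begin{equation}\label{clt}
\sqrt N\,(P_n-P,\ Q_m-Q)\xrightarrow{w}\big(\sqrt\lambda\,\G_P,\ \sqrt{1-\lambda}\,\G_Q\big)\quad\text{in }\cH^2,
\end{equation}
where $\G_P$ and $\G_Q$ are independent $P$- and $Q$-Brownian bridges.

\section{Central limit theorem for the Sinkhorn potentials}\label{sec:pot}
In this section we prove a deterministic expansion of the potentials with a quadratic remainder. Recall that $\xi=\xi_{P,Q}$, and define
$$\bi_1\rho=\int\xi(x,\cdot)\,d\rho(x),\qquad\bi_2\tau=\int\xi(\cdot,y)\,d\tau(y),\qquad\AP w=\bi_1(wP),\qquad\AQ w=\bi_2(wQ).$$
By \eqref{system} and Fubini's theorem, for all signed measures $\rho,\tau$,
\begin{equation}\label{mass}
\bi_1P=\bi_2Q=1,\qquad Q(\bi_1\rho)=\rho(\Omega),\qquad P(\bi_2\tau)=\tau(\Omega).
\end{equation}
Since $\xi$ is smooth, differentiation under the integral and \eqref{sobolev} give
\begin{equation}\label{smooth}
\|\bi_j(w\rho)\|_\alpha\le C\|w\|_s\|\rho\|_*,\qquad j=1,2 .
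\end{equation}
For the same reason, $\bi_1$ and $\bi_2$ are bounded operators from all of $\cH$ to $\cC^\alpha(\Omega)$.

Call a pair of functions $(p,q)$ \emph{centered} if $P(p)=Q(q)=0$, and let $\A(p,q)=(\AQ q,\AP p)$. By \eqref{mass}, $\A$ preserves centered pairs.

\begin{Lemma}\label{lem:inverse}
Let $\kappa=e^{-\operatorname{diam}(\Omega)^2/\epsilon}$.
\begin{enumerate}
\item[(i)] For all $\mu,\nu\in\cP(\Omega)$, we have $\kappa\le\xi_{\mu,\nu}\le1/\kappa$ on $\Omega^2$.
\item[(ii)] On the centered pairs of $L^2(P)\times L^2(Q)$, and on those of $\cC^\alpha(\Omega)^2$, the operators $1+\A$ and $1-\A^2$ have bounded inverses, given by their Neumann series. Moreover,
\begin{equation}\label{inverse}
(1+\A)^{-1}\begin{pmatrix}p\\q\end{pmatrix}=\begin{pmatrix}(1-\AQ\AP)^{-1}(p-\AQ q)\\(1-\AP\AQ)^{-1}(q-\AP p)\end{pmatrix}.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{Theorem}\label{thm:pot}
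Let $P,Q\in\cP(\Omega)$ and $\alpha\in\mathbb N$. For all $\mu,\nu\in\cP(\Omega)$,
$$\begin{pmatrix}f_{\mu,\nu}-f_{P,Q}\\g_{\mu,\nu}-g_{P,Q}\end{pmatrix}
=\epsilon\begin{pmatrix}(1-\AQ\AP)^{-1}\big(\AQ\bi_1(\mu-P)-\bi_2(\nu-Q)\big)\\(1-\AP\AQ)^{-1}\big(\AP\bi_2(\nu-Q)-\bi_1(\mu-P)\big)\end{pmatrix}+R_{\mu,\nu},$$
with $\|R_{\mu,\nu}\|_\alpha\le C\Delta(\mu,\nu)^2$. In particular $\E\|R_{P_n,Q_m}\|_\alpha\le C/N$, whatever the dependence between the two samples.
\end{Theorem}

\begin{Remark}
The Neumann series shows that $(1-\AP\AQ)^{-1}\AP=\AP(1-\AQ\AP)^{-1}$. So this is Theorem~2.2 of \cite{GLN}, with remainder $\OP(1/N)$ in place of $o_{\mathbb P}(N^{-1/2})$. Our normalization $Q(g_{P_n,Q_m})=0$ is the one used in the proof given there.
\end{Remark}

The linear term is a bounded operator on $\cH^2$, restricted to elements of mass zero. Applying it to \eqref{clt} gives the weak limit.

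\begin{Corollary}
If the samples are independent, then in $\cC^\alpha(\Omega)^2$,
$$\sqrt N\begin{pmatrix}f_{P_n,Q_m}-f_{P,Q}\\g_{P_n,Q_m}-g_{P,Q}\end{pmatrix}\xrightarrow{w}
\epsilon\begin{pmatrix}(1-\AQ\AP)^{-1}\big(\sqrt\lambda\,\AQ\bi_1\G_P-\sqrt{1-\lambda}\,\bi_2\G_Q\big)\\(1-\AP\AQ)^{-1}\big(\sqrt{1-\lambda}\,\AP\bi_2\G_Q-\sqrt\lambda\,\bi_1\G_P\big)\end{pmatrix}.$$
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
It suffices to treat $\alpha\ge s$. Let $(a,b)=(\bi_2\tau,\bi_1\rho)$, which is centered by \eqref{mass}. By \eqref{inverse}, the linear term in the theorem is $-\epsilon(1+\A)^{-1}(a,b)$. Write
\begin{equation}\label{uv}
\log(\xi_{\mu,\nu}/\xi)=u\oplus v\quad\text{with }\nu(v)=0,\qquad\tilde\rho=e^u\mu-P,\qquad\tilde\tau=e^v\nu-Q .
\end{equation}

\emph{Step 1: Size of the unknowns.}
\begin{Lemma}\label{lem:rate}
We have $|u|,|v|\le C$ on $\Omega$, and
$$\|e^u-1\|_{L^2(\mu)}+\|e^v-1\|_{L^2(\nu)}\le C\big(\|a\|_{L^2(\mu)}+\|b\|_{L^2(\nu)}\big)\le C\Delta .$$
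\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:inverse}(i), $|u\oplus v|\le C$. Integrating against $\nu$ bounds $u$, and hence $v$. The same lemma and the mean value theorem give $\kappa(u\oplus v)^2\le(u\oplus v)(\xi_{\mu,\nu}-\xi)$. Integrate this against $\mu\otimes\nu$, using $\nu(v)=0$ on the left and \eqref{system} on the right:
$$\kappa\big(\|u\|_{L^2(\mu)}^2+\|v\|_{L^2(\nu)}^2\big)\le\mu\big(u\,(1-\bi_2\nu)\big)+\nu\big(v\,(1-\bi_1\mu)\big)=-\mu(ua)-\nu(vb).$$
The first inequality follows by Cauchy--Schwarz, since $|e^u-1|\le C|u|$ and $|e^v-1|\le C|v|$. The second follows from \eqref{smooth}.
\end{proof}
Since $\tilde\rho=\rho+(e^u-1)\mu$ and $\tilde\tau=\tau+(e^v-1)\nu$, the lemma and \eqref{sobolev} give $\|\tilde\rho\|_*+\|\tilde\tau\|_*\le C\Delta$.

\medskip
\emph{Step 2: The quadratic equation.} Let $p=\bi_2\tilde\tau$ and $q=\bi_1\tilde\rho$, so that $\|(p,q)\|_\alpha\le C\Delta$ by \eqref{smooth}. The system \eqref{system} says that
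$$e^{-u}=\bi_2(e^v\nu)=1+p,\qquad e^{-v}=\bi_1(e^u\mu)=1+q .$$
Therefore $\mu=(1+p)(P+\tilde\rho)$ and $\nu=(1+q)(Q+\tilde\tau)$, that is,
$$\tau=\tilde\tau+qQ+q\tilde\tau,\qquad\rho=\tilde\rho+pP+p\tilde\rho .$$
Apply $\bi_2$ to the first identity and $\bi_1$ to the second, and bound the products by \eqref{smooth}:
\begin{equation}\label{quadratic}
(a,b)=(1+\A)(p,q)+\big(\bi_2(q\tilde\tau),\,\bi_1(p\tilde\rho)\big)=(1+\A)(p,q)+O(\Delta^2).
\end{equation}
Here and in Step 3, errors are measured in $\|\cdot\|_\alpha$.

\medskip
\emph{Step 3: Return to the potentials.} Integrating the first component of \eqref{quadratic} against $P$ shows that $t=P(p)+Q(q)$ is $O(\Delta^2)$. Centering $(p,q)$ subtracts $(t,t)$ from $(1+\A)(p,q)$, so
$$(1+\A)\big(p-P(p),\,q-Q(q)\big)=(a,b)+O(\Delta^2).$$
The error is centered, because the other two terms are. Lemma~\ref{lem:inverse}(ii) and $-P(p)=Q(q)-t$ now give
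\begin{equation}\label{pq}
\big(p+Q(q),\,q-Q(q)\big)=(1+\A)^{-1}(a,b)+O(\Delta^2).
\end{equation}
Next, $u=-\log(1+p)=-p+p^2\theta(p)$, with $\theta$ smooth on $(-1,\infty)$. As $|u|\le C$, the values of $p$ lie in a fixed compact subset of this interval. As $\|p\|_\alpha\le C\Delta\le C$, the chain and product rules give $u=-p+O(\Delta^2)$. Likewise $v=-q+O(\Delta^2)$. By our normalization,
$$(f_{\mu,\nu}-f_{P,Q},\ g_{\mu,\nu}-g_{P,Q})=\epsilon\,\big(u+Q(v),\,v-Q(v)\big),$$
so \eqref{pq} is the claimed expansion. The bound in expectation follows from \eqref{moment}.
\end{proof}

\section{Central limit theorem for the plans and Sinkhorn distances}\label{sec:plan}
We turn to the primal solution. In this section the two samples are independent, so that a function defined $P\otimes Q$-almost everywhere can be evaluated at the points $(X_i,Y_j)$. For $\eta\in L^2(P\otimes Q)$, let
$$\eta_x=\int\eta(\cdot,y)\xi(\cdot,y)\,dQ(y),\qquad\eta_y=\int\eta(x,\cdot)\xi(x,\cdot)\,dP(x),\qquad\bar\eta=\pi_{P,Q}(\eta).$$
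The pair $(\eta_x-\bar\eta,\eta_y-\bar\eta)$ is centered. By \eqref{inverse}, its image under $(1+\A)^{-1}$ is the centered pair
$$\varphi=(1-\AQ\AP)^{-1}(\eta_x-\AQ\eta_y),\qquad\chi=(1-\AP\AQ)^{-1}(\eta_y-\AP\eta_x).$$

\begin{Theorem}\label{thm:plan}
Let $P,Q\in\cP(\Omega)$ and $\eta\in L^2(P\otimes Q)$. Then
$$\int\eta\,d(\pi_{P_n,Q_m}-\pi_{P,Q})=P_n(\varphi)+Q_m(\chi)+\OP(1/N).$$
\end{Theorem}
This contains Theorem~3.1 of \cite{GLN}, where $\eta$ is bounded and the remainder is $o_{\mathbb P}(N^{-1/2})$. The central limit theorem on $\R$ gives the following consequence.

\begin{Corollary}\label{cor:plan}
Under the same assumptions,
$$\sqrt N\int\eta\,d(\pi_{P_n,Q_m}-\pi_{P,Q})\xrightarrow{w}\mathcal N\big(0,\ \lambda\operatorname{Var}_P(\varphi)+(1-\lambda)\operatorname{Var}_Q(\chi)\big).$$
\end{Corollary}

\subsection{Applications}
With $\eta=c$, Corollary~\ref{cor:plan} gives the limit of the Sinkhorn distance of \cite{Cut}. With $\eta$ the indicator of $\{\|x-y\|^2\le t\}$, it gives the limit of the colocalization measure of \cite{KTM}. These are Corollaries~3.3 and~3.4 of \cite{GLN}.

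\subsection{Proof of Theorem~\ref{thm:plan}}
Let $K=(\eta-\bar\eta-\varphi\oplus\chi)\,\xi\in L^2(P\otimes Q)$. The equation $(1+\A)(\varphi,\chi)=(\eta_x-\bar\eta,\eta_y-\bar\eta)$ means that
\begin{equation}\label{degenerate}
\int K(\cdot,y)\,dQ(y)=0\quad P\text{-a.e.},\qquad\int K(x,\cdot)\,dP(x)=0\quad Q\text{-a.e.}
\end{equation}
Take $(\mu,\nu)=(P_n,Q_m)$ and $u,v$ as in \eqref{uv}. Integrating $\eta=\bar\eta+\varphi\oplus\chi+K/\xi$ against the coupling $\pi_{\mu,\nu}=\xi e^{u\oplus v}(\mu\otimes\nu)$ gives \eqref{idtwo}. To bound its last term, expand
$$e^{u(x)+v(y)}=1+(e^{u(x)}-1)+(e^{v(y)}-1)+(e^{u(x)}-1)(e^{v(y)}-1).$$
Cauchy--Schwarz and Lemma~\ref{lem:rate} give
\begin{equation}\label{four}
\Big|\int Ke^{u\oplus v}\,d(\mu\otimes\nu)\Big|\le Z_0+C\Delta\,(Z_1+Z_2)+C\Delta^2Z_3,
\end{equation}
where
\begin{align*}
Z_0&=\Big|\int K\,d(\mu\otimes\nu)\Big|,&Z_1&=\Big\|\int K(\cdot,y)\,d\nu(y)\Big\|_{L^2(\mu)},\\
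Z_2&=\Big\|\int K(x,\cdot)\,d\mu(x)\Big\|_{L^2(\nu)},&Z_3&=\|K\|_{L^2(\mu\otimes\nu)}.
\end{align*}
By \eqref{degenerate}, the variables $K(X_i,Y_j)$ are pairwise orthogonal: in a product of two of them, integrate first over a sample point that occurs only once. Hence
$$\big(\E Z_0^2,\ \E Z_1^2,\ \E Z_2^2,\ \E Z_3^2\big)=\|K\|_{L^2(P\otimes Q)}^2\Big(\frac1{nm},\ \frac1m,\ \frac1n,\ 1\Big).$$
This also holds in the one-sample case, where $Z_0=Z_1=0$. Since $\Delta=\OP(N^{-1/2})$ by \eqref{moment}, each term on the right of \eqref{four} is $\OP(1/N)$.\qed

\begin{Remark}
The argument applies to any bounded measurable cost on a Polish space. Take $\kappa=e^{-4\|c\|_\infty/\epsilon}$ in Lemma~\ref{lem:inverse}, of which only (i) and the $L^2$ part of (ii) are needed. In \eqref{four}, replace $\Delta$ by $\|a\|_{L^2(P_n)}+\|b\|_{L^2(Q_m)}$, as Lemma~\ref{lem:rate} allows. By independence, the squares of these two norms have means at most $\kappa^{-2}/m$ and $\kappa^{-2}/n$. This recovers the limit of the plans in \cite[Theorem~1.1]{GH}.
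\end{Remark}

\section{Weak limit of the divergences}\label{sec:div}
The Sinkhorn divergence \cite{GPC} is
$$D_\epsilon(\mu,\nu)=S_\epsilon(\mu,\nu)-\tfrac12\big(S_\epsilon(\mu,\mu)+S_\epsilon(\nu,\nu)\big).$$
Its expansion depends on whether $P=Q$. Put $\psi_{P,Q}=f_{P,Q}-\frac12(f_{P,P}+g_{P,P})$. The cost $S_\epsilon$ is symmetric and, by uniqueness of the potentials, $f_{\nu,\mu}-g_{\mu,\nu}$ is constant. So when $P=Q$, the kernel $\xi$ is symmetric, $\AP=\AQ$, and we write $\bi=\bi_1=\bi_2$. In that case we define, for finite signed measures of mass zero,
$$\M(\rho,\tau)=\rho\big((1-\AP^2)^{-1}\bi\tau\big).$$

\begin{Theorem}\label{thm:div}
Let $P,Q\in\cP(\Omega)$. The following hold for all $\mu,\nu\in\cP(\Omega)$.
\begin{itemize}
\item Under $H_0:P=Q$,
$$D_\epsilon(\mu,\nu)=\frac\epsilon2\,\M(\mu-\nu,\mu-\nu)+O(\Delta^3).$$
\item Under $H_1:P\ne Q$,
$$D_\epsilon(\mu,\nu)-D_\epsilon(P,Q)=(\mu-P)(\psi_{P,Q})+(\nu-Q)(\psi_{Q,P})+O(\Delta^2).$$
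\end{itemize}
For $(\mu,\nu)=(P_n,Q_m)$, the remainders are $\OP(N^{-3/2})$ and $\OP(N^{-1})$ respectively.
\end{Theorem}

To identify the limit law under $H_0$ we follow \cite{GLN} and view $\M$ as an inner product.

\begin{Lemma}\label{lem:M}
The form $\M$ is symmetric and positive definite, and $\M(\rho,\rho)\le C\|\rho\|_*^2$.
\end{Lemma}
\begin{proof}
The bound follows from \eqref{sobolev}, \eqref{smooth} and Lemma~\ref{lem:inverse}(ii). We have $\xi(x,y)=k(x)k(y)e^{-\|x-y\|^2/(2\epsilon)}$ with $k>0$, and the Gaussian has a positive Fourier transform. Thus $\int\xi\,d(\rho\otimes\rho)>0$ for every signed measure $\rho\ne0$. In particular, the self-adjoint operator $\AP$ is positive semidefinite on $L^2(P)$. Since $\rho(\AP w)=\langle\bi\rho,w\rangle_{L^2(P)}$, the Neumann series gives
$$\M(\rho,\tau)=\int\xi\,d(\rho\otimes\tau)+\sum_{j\ge1}\langle\bi\rho,\AP^{2j-1}\bi\tau\rangle_{L^2(P)} .$$
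Every term is symmetric and positive semidefinite, and the first is definite.
\end{proof}

Let $\cH_\M$ be the completion under $\M$ of the measures of mass zero. By Lemma~\ref{lem:M}, their closure in $\cH$ maps continuously into $\cH_\M$ with dense range. Hence $\cH_\M$ is separable and $\G_P$ defines a Gaussian vector in it.

\begin{Theorem}\label{thm:divlimit}
Suppose that the samples are independent. Under $H_0$,
$$N\,D_\epsilon(P_n,Q_m)\xrightarrow{w}\frac\epsilon2\,\M(\G_P,\G_P)\overset{d}{=}\frac\epsilon2\sum_{i\ge1}\lambda_i^2\zeta_i^2,$$
where the $\zeta_i$ are i.i.d.\ $\mathcal N(0,1)$ and $(\lambda_i^2)$ is the summable sequence of eigenvalues of the covariance operator of $\G_P$ in $\cH_\M$. Under $H_1$,
$$\sqrt N\big(D_\epsilon(P_n,Q_m)-D_\epsilon(P,Q)\big)\xrightarrow{w}\mathcal N\big(0,\ \lambda\operatorname{Var}_P(\psi_{P,Q})+(1-\lambda)\operatorname{Var}_Q(\psi_{Q,P})\big).$$
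\end{Theorem}
\begin{proof}
Under $H_0$, \eqref{clt} shows that $\sqrt N(P_n-Q_m)$ converges weakly in $\cH_\M$ to $\sqrt\lambda\,\G_P-\sqrt{1-\lambda}\,\G_Q$, which has the law of $\G_P$. Apply Theorem~\ref{thm:div} and expand $\G_P$ in an eigenbasis of its covariance operator. Under $H_1$, apply Theorem~\ref{thm:div} and the central limit theorem on $\R$.
\end{proof}

These are Theorems~4.1 and~4.4 of \cite{GLN}, up to two misprints there: the expansions under $H_1$ carry an extra factor $\sqrt N$ on the left, and the eigenvalues are called $\lambda_i$ rather than $\lambda_i^2$. It remains to prove Theorem~\ref{thm:div}, which follows from Theorem~\ref{thm:pot} and the next formula.

\begin{Lemma}\label{lem:segment}
Let $\mu_0,\mu_1,\nu\in\cP(\Omega)$ and $\mu_t=(1-t)\mu_0+t\mu_1$. Then
$$S_\epsilon(\mu_1,\nu)-S_\epsilon(\mu_0,\nu)=\int_0^1(\mu_1-\mu_0)(f_{\mu_t,\nu})\,dt .$$
\end{Lemma}

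\begin{proof}[Proof of Theorem~\ref{thm:div}]
\emph{Under $H_0$.} Let $\mu_t=(1-t)\nu+t\mu$. Two applications of Lemma~\ref{lem:segment} give
\begin{align*}
2D_\epsilon(\mu,\nu)&=\big[S_\epsilon(\mu,\nu)-S_\epsilon(\nu,\nu)\big]-\big[S_\epsilon(\mu,\mu)-S_\epsilon(\nu,\mu)\big]\\
&=\int_0^1(\mu-\nu)\big(f_{\mu_t,\nu}-f_{\mu_t,\mu}\big)\,dt .
\end{align*}
Both $\Delta(\mu_t,\nu)$ and $\Delta(\mu_t,\mu)$ are at most $2\Delta$. When we subtract the two expansions given by Theorem~\ref{thm:pot}, the terms in $\mu_t$ cancel. Uniformly in $t$, we get
$$f_{\mu_t,\nu}-f_{\mu_t,\mu}=\epsilon\,(1-\AP^2)^{-1}\bi(\mu-\nu)+O(\Delta^2)\quad\text{in }\cC^s(\Omega).$$
Since $\|\mu-\nu\|_*\le\Delta$, the claim follows from \eqref{sobolev}.

\emph{Under $H_1$.} Move from $(P,Q)$ to $(\mu,\nu)$ along segments, one marginal at a time. By Theorem~\ref{thm:pot}, the potentials stay within $C\Delta$ of $(f_{P,Q},g_{P,Q})$ in $\cC^s(\Omega)^2$. Lemma~\ref{lem:segment}, symmetry and \eqref{sobolev} then give
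$$S_\epsilon(\mu,\nu)-S_\epsilon(P,Q)=\rho(f_{P,Q})+\tau(g_{P,Q})+O(\Delta^2).$$
The normalization of the potentials plays no role here, because $\rho$ and $\tau$ have mass zero. Subtract half of the same expansion for $S_\epsilon(\mu,\mu)$ at $(P,P)$, and half of that for $S_\epsilon(\nu,\nu)$ at $(Q,Q)$. This gives the claim. The empirical statements follow from \eqref{moment}.
\end{proof}

\appendix
\section{Proofs of the Lemmas}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
(i) By the definition of $\xi_{\mu,\nu}$,
$$\xi_{\mu,\nu}(x,y')\,\xi_{\mu,\nu}(x',y)=\xi_{\mu,\nu}(x,y)\,\xi_{\mu,\nu}(x',y')\,e^{-\langle x-x',\,y-y'\rangle/\epsilon}.$$
Integrating in $(x',y')$ against $\mu\otimes\nu$ and using \eqref{system}, we get
$$1=\xi_{\mu,\nu}(x,y)\int e^{-\langle x-x',\,y-y'\rangle/\epsilon}\,d\pi_{\mu,\nu}(x',y').$$
The integrand lies in $[\kappa,1/\kappa]$, which proves (i).

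(ii) If $P(w)=0$, then $\AP w=\int(\xi(x,\cdot)-\kappa)\,w(x)\,dP(x)$. The kernel $\xi-\kappa$ is nonnegative and has integral $1-\kappa$ in each variable. By Cauchy--Schwarz,
$$\|\AP w\|_{L^2(Q)}^2\le(1-\kappa)\iint(\xi(x,y)-\kappa)\,w(x)^2\,dP(x)\,dQ(y)=(1-\kappa)^2\|w\|_{L^2(P)}^2 .$$
The same holds for $\AQ$, so $\A$ has norm at most $1-\kappa$ on the centered pairs of $L^2(P)\times L^2(Q)$. By \eqref{smooth} and \eqref{sobolev}, $\A$ is also bounded from this space to $\cC^\alpha(\Omega)^2$. Hence, for centered pairs and $j\ge1$,
$$\|\A^j(p,q)\|_\alpha\le C(1-\kappa)^{j-1}\|(p,q)\|_\alpha .$$
The Neumann series therefore converge in operator norm on both spaces. Formula \eqref{inverse} is the identity $(1+\A)^{-1}=(1-\A^2)^{-1}(1-\A)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:segment}]
Let $F(t)=S_\epsilon(\mu_t,\nu)$ and $G(t)=(\mu_1-\mu_0)(f_{\mu_t,\nu})$. Insert the potentials of $(\mu_t,\nu)$ into the dual problem \eqref{dual} for $(\mu_r,\nu)$. Since \eqref{system} holds at every $x$, the last two terms of \eqref{dual} cancel, and
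$$F(r)\ge\mu_r(f_{\mu_t,\nu})+\nu(g_{\mu_t,\nu})=F(t)+(r-t)\,G(t),\qquad r,t\in[0,1].$$
Thus $(r-t)G(t)\le F(r)-F(t)\le(r-t)G(r)$ for $t<r$. So $G$ is nondecreasing, and $F(1)-F(0)$ lies between its lower and upper Riemann sums over any partition of $[0,1]$. It therefore equals $\int_0^1G(t)\,dt$.
\end{proof}

\end{document}
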